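\documentclass[a4paper]{scrartcl}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}

\newcommand{\bigO}{\mathcal O}

\begin{document}

\title{Distinguishing graphs of intermediate growth:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is 2-distinguishable if its vertices can be colored black and white so that only the identity automorphism preserves the colors. Lehner proved that a connected graph with infinite motion and growth $\bigO\bigl(2^{(1-\varepsilon)\sqrt n/2}\bigr)$ has this property. We give a short, self-contained proof which needs no group theory beyond the orbit-stabilizer theorem. In a separate final section we remove the growth condition, obtaining Babai's more general theorem without the classification of finite simple groups.
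\end{abstract}

\section{Introduction}
\label{sec:intro}

A vertex coloring of a graph is called distinguishing, or asymmetric, if the identity is the only automorphism preserving it. The study of such colorings goes back to Babai \cite{babai77} and to Albertson and Collins \cite{ac}. They tend to exist when all nontrivial automorphisms move many vertices. For finite graphs this is made precise by the Motion Lemma of Russell and Sundaram \cite{rs}. For infinite graphs, Tucker \cite{tucker} proposed the following statement, in which infinite motion means that no nontrivial automorphism moves only finitely many vertices.

\begin{con}
\label{con:tucker}
A connected, locally finite graph with infinite motion has a distinguishing 2-coloring.
\end{con}

The first cases to be settled included trees \cite{wz}, graphs with countable automorphism group \cite{istw}, and graphs of growth $o(n^2/\log n)$ \cite{cil}. Lehner \cite{lehner} then reached superpolynomial growth. Our main purpose is to give a simple proof of his theorem.

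\begin{thm}[Lehner]
\label{thm:main}
Let $\varepsilon>0$. Every connected graph with infinite motion and growth $\bigO\bigl(2^{(1-\varepsilon)\sqrt n/2}\bigr)$ is 2-distinguishable.
\end{thm}

The proof in \cite{lehner} sorts the automorphisms into dyadic classes by the number of vertices they move in a sphere. It then estimates the size of each class and applies the Motion Lemma to each class on its own group of spheres. Random colorings of these graphs are treated in \cite{random}. The theorem also follows from the later work of Babai \cite{babai}, who proved Conjecture~\ref{con:tucker} in full using the classification of finite simple groups.

Our proof keeps track of a single number, the order of the group which the unbroken automorphisms induce on a sphere. A permutation group $H$ on at most $2^t$ points has a set stabilizer of order at most $|H|^{1-1/t}$, and we apply this to one sphere after another, from the outside in. The estimate and its iteration come from Blaha's analysis of the greedy algorithm for bases of permutation groups \cite{blaha}. Our contribution is to apply them to subsets of spheres, where they replace both the Motion Lemma and the dyadic classes. As in \cite{cil,lehner}, we color finitely many spheres at a time, and we fix a root by a coloring due to Babai \cite{babai}.

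Section~\ref{sec:notions} fixes notation. Sections~\ref{sec:auxiliary} and~\ref{sec:proof} contain the entire proof of Theorem~\ref{thm:main} and rely on no outside result. Section~\ref{sec:arbitrary}, which is not needed for that proof, treats graphs of arbitrary growth.

\section{Notions and notations}
\label{sec:notions}

All logarithms are binary. From now on $G$ is a connected, locally finite graph with infinite motion, and $v_0$ is a fixed vertex. The \emph{sphere} $S(n)$ and the \emph{ball} $B(n)$ consist of the vertices whose distance from $v_0$ is exactly $n$ and at most $n$, respectively. \emph{Growth $\bigO(f(n))$} means that $|B(n)|=\bigO(f(n))$, so any growth bound includes local finiteness.

For a permutation group $H$ we write $H_X$ for the setwise stabilizer of a set $X$. Let $\Gamma$ be the group of automorphisms of $G$ which fix $v_0$. It maps every sphere to itself. For a subgroup $H\le\Gamma$ we denote by $H[n]$ the finite permutation group induced by $H$ on $S(n)$. If $X\subseteq S(n)$, then $H_X[n]$ is the stabilizer of $X$ in $H[n]$.

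\section{Auxiliary results}
\label{sec:auxiliary}

The first lemma, known from \cite{cil}, allows us to pass from a sphere to any smaller one.

\begin{lem}
\label{lem:inward}
If $\varphi\in\Gamma$ fixes $S(n)$ pointwise, then it fixes $B(n)$ pointwise. Consequently $H[m]$ is a quotient of $H[n]$ whenever $H\le\Gamma$ and $m\le n$.
\end{lem}

\begin{proof}
Let $\psi$ be the permutation which agrees with $\varphi$ on $B(n)$ and with the identity elsewhere. Each edge lies inside $B(n)$, where $\psi$ agrees with $\varphi$, or outside $B(n-1)$, where $\psi$ is the identity. So $\psi$ is an automorphism. It moves only finitely many vertices, hence it is the identity.
\end{proof}

Next we reduce the problem to fixing one ball at a time. The use of the even spheres to single out $v_0$ is taken from \cite[Section~5]{babai}.

\begin{lem}
\label{lem:reduction}
Suppose that for every $m$ there is a finite set $X$, contained in spheres of odd radius greater than $m$, such that $\Gamma_X$ fixes $B(m)$ pointwise. Then $G$ is 2-distinguishable.
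\end{lem}

\begin{proof}
Choose $1=m_1<m_2<\cdots$ and corresponding sets $X_1,X_2,\dots$ with $X_i\subseteq B(m_{i+1})$. Color the sets $X_i$ and the spheres $S(2),S(4),\dots$ black, and all other vertices white. Let $\varphi$ be a color-preserving automorphism and put $v=\varphi(v_0)$.

Since $B(1)$ is white, so are $v$ and all its neighbors. Every vertex outside $B(1)$ is black or has a black neighbor, so $v\in B(1)$. As $S(2)$ is black, the neighbors of $v$ lie in $B(1)$ too. Now $v$ and $v_0$ have equal degrees, so both have closed neighborhood $B(1)$. If they were distinct, their transposition would be an automorphism, contrary to infinite motion. Thus $\varphi\in\Gamma$.

It follows that $\varphi$ preserves the black part of every sphere, and hence every $X_i$. So it fixes every $B(m_i)$ pointwise and is the identity.
\end{proof}

The last lemma measures what can be achieved by coloring one sphere.

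\begin{lem}
\label{lem:digit}
Let $t$ be a positive integer and let $H$ be a group of permutations of a set $S$ with $|S|\le 2^t$. Then some $X\subseteq S$ satisfies $|H_X|\le |H|^{1-1/t}$.
\end{lem}

\begin{proof}
Label the points of $S$ with distinct binary words of length $t$, and let $Y_j$ be the set of points whose $j$-th digit is $1$. A permutation of $S$ is determined by the images of $Y_1,\dots,Y_t$. Hence one of these sets has at least $|H|^{1/t}$ different images under $H$. By the orbit-stabilizer theorem its stabilizer has order at most $|H|^{1-1/t}$.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

The idea is as follows. On a sphere with at most $2^t$ vertices, the logarithm of the order of the induced group is at most $t2^t$. Coloring the sphere multiplies this bound by $1-1/t$, and moving inward does not increase it. After $t^2$ spheres the group is trivial. This is where the square root in the growth condition comes from.

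\begin{proof}[Proof of Theorem~\ref{thm:main}]
We verify the hypothesis of Lemma~\ref{lem:reduction} for a given $m$. The growth condition gives $|B(3t^2)|=\bigO\bigl(2^{\sqrt3\,t/2}\bigr)$. Since $\sqrt3<2<e$, we can choose an integer $t>m$ so large that
\[
|B(3t^2)|\le 2^t\qquad\text{and}\qquad t2^t<e^t.
\]
Put $k=t^2$ and $r_0=3k$, and let $r_1>\dots>r_k$ be the odd integers in the interval $(k,3k]$.

Let $H_0=\Gamma$. For $i=1,\dots,k$, apply Lemma~\ref{lem:digit} to $H_{i-1}[r_i]$ to obtain a set $X_i\subseteq S(r_i)$, and let $H_i$ be the stabilizer of $X_i$ in $H_{i-1}$. The choice of $X_i$ and Lemma~\ref{lem:inward} give
\[
\log|H_i[r_i]|\le\Bigl(1-\frac1t\Bigr)\log|H_{i-1}[r_i]|
\le\Bigl(1-\frac1t\Bigr)\log|H_{i-1}[r_{i-1}]|.
\]
We have $\log|H_0[r_0]|\le\log\bigl((2^t)!\bigr)\le t2^t$, and therefore
\[
\log|H_k[r_k]|\le\Bigl(1-\frac1t\Bigr)^{t^2}t2^t\le e^{-t}\,t2^t<1.
\]
So $H_k[r_k]$ is trivial, and by Lemma~\ref{lem:inward} the group $H_k$ fixes $B(m)\subseteq B(r_k)$ pointwise. The sets $X_i$ lie in distinct spheres, so $H_k=\Gamma_X$ for $X=X_1\cup\dots\cup X_k$. This is the required set.
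\end{proof}

The proof only needs $|B(3t^2)|\le 2^t$ for infinitely many $t$. In particular, Theorem~\ref{thm:main} remains true for $\varepsilon=0$.

\section{Arbitrary growth}
\label{sec:arbitrary}

With some finite group theory, the hypothesis of Lemma~\ref{lem:reduction} can be verified for every $G$. This proves Conjecture~\ref{con:tucker}, and so also covers the result of \cite{lehner} on graphs with countably many ends.

\begin{thm}[Babai]
\label{thm:babai}
Every connected, locally finite graph with infinite motion is 2-distinguishable.
\end{thm}

We follow the plan of \cite{babai}: make the group solvable, bound its derived length, and then lower the derived length to zero. The three lemmas below correspond to Theorems~1.3 and~1.4 and Proposition~1.5 of that paper. The new ingredient is the proof of the first one, which Babai derives from the classification of finite simple groups. We use only two classical facts about finite primitive permutation groups.
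\begin{itemize}
\item (Jordan) A primitive group which contains a cycle of prime length smaller than its degree is 2-transitive \cite[Section~13]{wielandt}.
\item (Galois) A solvable primitive group is a group of affine transformations of a vector space over a prime field \cite[Section~11]{wielandt}.
\end{itemize}
In the three lemmas, $H$ is a group of permutations of a finite set $S$.

\begin{lem}
\label{lem:nonsolvable}
If $\pi$ is a homomorphism from $H$ onto a nonsolvable group $F$, then $\pi(H_X)\ne F$ for some $X\subseteq S$.
\end{lem}

\begin{proof}
Suppose that $\pi(H_X)=F$ for all $X$. This stays true if we replace $F$ by a subgroup and $H$ by its preimage, or if we replace $F$ by a quotient. So we may assume that $F$ is nonabelian and simple. Let $p$ be the least prime dividing $|F|$.

We first show that no element of $F$ acts as a $p$-cycle in any action of $F$ on a finite set. For $p=2$, the elements acting as even permutations would form a subgroup of index $2$. For odd $p$, consider the orbit $U$ containing the cycle, on which $F$ acts faithfully. A $p$-cycle fixes each block in any system of blocks of size at least $2$, and by simplicity so does $F$. Hence $F$ is primitive on $U$. If $|U|=p$, then $|F|$ divides $p!$, which forces $|F|=p$. If $|U|>p$, then $F$ is 2-transitive by Jordan's theorem and has even order. Both are impossible.

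Now let $A\subseteq S$ be maximal such that its pointwise stabilizer $M$ has $\pi(M)\neq1$. Since $M$ is normal in $H_A$ and $\pi(H_A)=F$, we get $\pi(M)=F$. Choose $h\in M$ such that $\pi(h)$ has order $p$. Choose $x\in S\setminus A$, and let $C$ be the cycle of $h$ through $x$. The group $H_{A\cup C}$ contains $h$ and maps onto $F$. Let $L$ be a minimal subgroup of $H_{A\cup C}$ with these two properties, and put $K=L\cap\ker\pi$.

The group $F\cong L/K$ permutes the $K$-orbits in $A\cup C$. The element $\pi(h)$ fixes those which meet $A$. The others lie in $C$, so $\pi(h)$ permutes them cyclically. As it cannot act as a $p$-cycle, it acts trivially, and by simplicity so does $F$. Thus for every $y\in A\cup C$ the point stabilizer $L_y$ satisfies $KL_y=L$, that is, $\pi(L_y)=F$.

For $y\in A$ we also have $h\in L_y$, so $L_y=L$ by minimality. Hence $L_x$ fixes $A\cup\{x\}$ pointwise and maps onto $F$. This contradicts the maximality of $A$.
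\end{proof}

The next proof combines the counting argument of \cite{cns} with the usual induction on blocks. Sabatini \cite{sabatini} has shown that $D=6$ suffices, but any constant will do here.

\begin{lem}
\label{lem:orbits}
There is an absolute constant $D$ such that, if $H$ is solvable, then for some $X\subseteq S$ all orbits of $H_X$ have at most $D$ points.
\end{lem}

\begin{proof}
Call two subsets or colorings equivalent if the group under consideration maps one to the other. Let $P$ be a solvable primitive group of degree $q\ge2$. Since $P$ is affine, $|P|\le q^{1+\log q}$, and each nontrivial element fixes at most $q/2$ points and so preserves at most $2^{3q/4}$ subsets. Hence $P$ has at least $2^q/q^{1+\log q}-2^{3q/4}$ inequivalent distinguishing 2-colorings. Choose an integer $d\geq 2$ such that this number is at least $d$ for all $q\ge d$. For $q<d$ there are at least $\binom dq\ge d$ inequivalent injective colorings with $d$ available colors. So $P$ always has $d$ inequivalent distinguishing colorings from $d$ colors, and two colors suffice if $q\ge d$.

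Put $D=d^2$, and call a subset good if all orbits of its stabilizer have at most $D$ points. Treating the orbits of $H$ separately, we may assume that $H$ is transitive. If $|S|<d$, every subset is good. For $|S|\ge d$ we show by induction that there are $d$ inequivalent good subsets. If $|S|\le D$, take subsets of different sizes.

Otherwise choose a system of $q\ge2$ blocks, possibly singletons, on which $H$ induces a primitive group $P$. Fix a block $Z$, with the transitive group induced on it by $H_Z$. If $|Z|\ge d$, induction gives inequivalent good subsets $Y_1,\dots,Y_d$ of $Z$. If $|Z|<d$, then $q\geq d$, and we use only $Y_1=\emptyset$ and $Y_2=Z$. In both cases $P$ has $d$ inequivalent distinguishing colorings $c$ whose colors are indices of these sets.

For each block $W$ fix $h_W\in H$ with $h_W(Z)=W$, and let $X_c=\bigcup_W h_W(Y_{c(W)})$. Since the $Y_j$ are inequivalent, an element of $H$ mapping $X_c$ to $X_{c'}$ maps $c$ to $c'$. So the $d$ sets $X_c$ are inequivalent, and the stabilizer of $X_c$ fixes every block. Its orbits within a block have at most $D$ points because the $Y_j$ are good.
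\end{proof}

\begin{lem}
\label{lem:derived}
If $H$ is solvable and nontrivial, then for some $X\subseteq S$ the derived length of $H_X$ is smaller than that of $H$.
\end{lem}

\begin{proof}
Let $N$ be the last nontrivial term of the derived series, and let $X$ contain exactly one point of each $N$-orbit. An element of $N\cap H_X$ fixes $X$ pointwise. As $N$ is abelian, it then fixes all of $S$. So $H_X$ embeds in $H/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:babai}]
Let $\ell$ be the largest derived length of a solvable permutation group of degree at most $D$. Given $m$, choose odd integers $r_0>r_1>\dots>r_\ell>m$. Starting from $H=\Gamma$, we repeatedly choose a subset of a sphere not used before and replace $H$ by the stabilizer of this subset in $H$.

While $H[r_0]$ is nonsolvable, take an unused odd $n>r_0$ and apply Lemma~\ref{lem:nonsolvable} to the quotient map $H[n]\to H[r_0]$. Each such step decreases $|H[r_0]|$, so eventually $H[r_0]$ is solvable. Next apply Lemma~\ref{lem:orbits} on $S(r_0)$. Now $H[r_0]$ embeds in a direct product of solvable groups of degree at most $D$, so its derived length is at most $\ell$. Finally, for $i=1,\dots,\ell$, apply Lemma~\ref{lem:derived} on $S(r_i)$ unless $H[r_i]$ is already trivial. By Lemma~\ref{lem:inward} and induction, $H[r_i]$ has derived length at most $\ell-i$ after this step.

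At the end $H[r_\ell]$ is trivial, so $H$ fixes $B(m)$ pointwise. The union of the chosen sets is therefore as required in Lemma~\ref{lem:reduction}.
\end{proof}

\end{document}
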